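\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\lbfl}{\textsc{Lbfl}}
\newcommand{\cfl}{\textsc{Cfl}}
\newcommand{\ufl}{\textsc{Ufl}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\diag}{\operatorname{diag}}

\title{Short proofs of integrality gaps for strengthened relaxations of\\
Capacitated and Lower-Bounded Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The natural linear relaxation of metric {\em capacitated facility location
(\cfl)} has an unbounded integrality gap. Kolliopoulos and Moysoglou proved
that on instances with $n$ facilities and $\Theta(n^4)$ clients the gap is
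still $\Omega(n)$ after $\Omega(n)$ rounds of the Lov\'asz--Schrijver
procedure.

We give a one-page, self-contained proof of this theorem. The bad solution is
a weighted average of $n$ integer vectors, only one of which is infeasible,
and every protection matrix is a sum of outer products of these vectors. The
proof yields a gap of at least $n^2$ after $n-2$ rounds, and it applies to the
semidefinite Lov\'asz--Schrijver and the Sherali--Adams hierarchies as well.

We also shorten the proofs of their two threshold theorems on {\em proper}
relaxations, for \cfl\ and for {\em lower-bounded facility location (\lbfl)}.
\end{abstract}

\section{Introduction}

In {\em uncapacitated facility location (\ufl)} we open some facilities from
a set $F$ and assign every client from a set $C$ to an open facility. We pay
$f_i$ for opening $i$ and $c_{ij}$ for assigning $j$ to $i,$ and we want to
minimize the total. Throughout the paper the connection costs are metric. In
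uniform {\em capacitated facility location (\cfl)} a facility may serve at
most $U$ clients. In uniform {\em lower-bounded facility location (\lbfl)} an
open facility must serve at least $B$ clients.

The natural LP approximates \ufl\ within a constant, but either side
constraint makes its integrality gap unbounded. It is therefore reasonable to
ask whether a systematic strengthening repairs the LP. The best known ones are
the lift-and-project procedures of Lov\'asz and Schrijver \cite{LS91}, denoted
LS and, in the semidefinite version, LS$_+,$ and of Sherali and Adams
\cite{SA90}, denoted SA.

Kolliopoulos and Moysoglou \cite{KM13} showed that $\Omega(n)$ rounds of LS do
not suffice for \cfl, where $n=|F|.$ Their proof builds a tree of witness
vectors and maintains four groups of numerical invariants through six cases,
after which the symmetry of the protection matrices is verified separately.
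They later extended the bound to SA \cite{KM14,KM16}, which gives a second
proof of a gap for LS. That argument constructs a distribution over feasible
integer solutions for each lifted constraint and then alters the distributions
until they agree. In both proofs most of the effort is spent on the lifting of
the assignment variables.

\subsection{Our results}

We reprove the three theorems of \cite{KM13}, with the same numbering. The
first two concern proper relaxations, a family of symmetric configuration LPs
defined in Section~\ref{sec:proper}.

\begin{theorem}\label{thm:lbfl}
For every $n\ge 3$ there is an instance of uniform \lbfl\ with $n$ facilities
on which all proper relaxations of complexity $\alpha<1$ have integrality gap
at least $n.$ Every feasible instance has a proper relaxation with $\alpha=1$
and gap~$1.$
\end{theorem}

\begin{theorem}\label{thm:cfl}
For every $n\ge 2$ there is an instance of uniform \cfl\ with $n$ facilities
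on which all proper relaxations of complexity $\alpha<1$ have integrality gap
at least $n^2.$ Every feasible instance has a proper relaxation with
$\alpha=1$ and gap~$1.$
\end{theorem}

The third is the main theorem. In \cite{KM13} it is stated for LS, with
$\Omega(n)$ rounds and a gap of $\Omega(n).$

\begin{theorem}\label{thm:ls}
For every $n\ge 3$ there is an instance of uniform \cfl\ with $n$ facilities
and $(n-1)n^3$ clients whose integrality gap is at least $n^2$ after $n-2$
rounds of LS, or of LS$_+,$ with all opening and assignment variables lifted.
\end{theorem}

As in \cite{KM13}, the cheap capacity in our instance falls short of the
demand by one client. We start from the infeasible vector that opens no costly
facility. Each costly facility can repair it by taking over a block of
clients, and we choose the blocks {\em pairwise disjoint.} Fixing the value of
a variable then either rules out the infeasible vector or rules out at most
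one repair. One remaining repair is enough to keep the average feasible. No
estimates are needed, and the assignment variables are handled exactly like
the opening variables.

The same argument covers SA, and also the particular fractional solution
studied in \cite{KM13}. The LS$_+$ bounds of \cite{KM13,KM16} are for the
mixed procedure, which lifts only the opening variables. We are not aware of
an earlier bound for the full procedure.

\subsection{Other related work}

The closest work outside facility location concerns the {\em chipped
hypercube} $\{t\in[0,1]^l \mid \sum_i t_i\ge\rho\},$ $0<\rho<1.$ For
$\rho=1/2,$ Cook and Dash \cite{CD01} proved that it needs $l$ rounds of
LS$_+,$ and Laurent \cite{Laurent03} that it needs $l$ levels of SA. Cheung
\cite{Cheung07} treated all $\rho,$ and Au and Tun\c{c}el \cite{AT18} computed
the exact gaps. Our weights are those of the solution in \cite{AT18}, and our
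induction is a form of the standard argument for this polytope. Transferring
rank bounds by copying, complementing and fixing coordinates is also a known
technique \cite{CD01,HT08}. The resemblance of the hard \cfl\ instance to
Minimum Knapsack was noted in \cite{KM13}. What we add is that disjoint blocks
turn this resemblance into an exact copy of the chipped hypercube, assignment
variables included. Our proofs use none of these results.

An, Singh and Svensson \cite{ASS14} have since obtained a relaxation for \cfl\
with constant gap. It is based on multicommodity flows rather than on a
hierarchy.

\bigskip

Section~\ref{sec:prel} fixes notation. Sections~\ref{sec:proper}--\ref{sec:cfl}
treat proper relaxations. Sections~\ref{sec:ls} and~\ref{sec:main}, which do
not depend on them, define the LS hierarchy and prove Theorem~\ref{thm:ls}.
Section~\ref{sec:disc} contains closing remarks.

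\section{Preliminaries}\label{sec:prel}

Let $n=|F|$ and $m=|C|.$ Clients have unit demands. The natural LP for \cfl\
minimizes $\sum_i f_iy_i+\sum_{i,j}c_{ij}x_{ij}$ subject to
\begin{align}
0\le x_{ij}\le y_i&\le 1 && \forall i\in F,\ j\in C, \label{eq:open}\\
\textstyle\sum_i x_{ij}&=1 && \forall j\in C, \label{eq:assign}\\
\textstyle\sum_j x_{ij}&\le Uy_i && \forall i\in F. \label{eq:cap}
\end{align}
For \lbfl, constraint \eqref{eq:cap} is replaced by $\sum_j x_{ij}\ge By_i.$
The {\em feasible integer solutions} are the 0-1 vectors $(y,x)$ that satisfy
the constraints. The {\em integrality gap} of a relaxation on an instance is
the integer optimum divided by the optimum of the relaxation.

\section{Proper Relaxations}\label{sec:proper}

We recall the model of \cite{KM13}. A {\em class} is a 0-1 vector $cl=(y,x)$
that satisfies \eqref{eq:open}. It {\em contains} facility $i$ if $y_i=1,$ and
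$F(cl)$ is the set of facilities it contains. Given a set $\mathcal C$ of
classes, a solution of LP($\mathcal C$) gives each $cl\in\mathcal C$ a weight
$\lambda_{cl}\ge0.$ The classes that assign a given client must have total
weight $1,$ and those that contain a given facility must have total weight at
most $1.$ The {\em projection} of the solution is
$\sum_{cl}\lambda_{cl}\,cl,$ and its cost is the cost of the projection.

\begin{definition}
LP($\mathcal C$) is {\em proper} if $\mathcal C$ is closed under permutations
of $F$ and of $C,$ and every feasible integer solution is the projection of a
solution of LP($\mathcal C$). Its {\em complexity} is
$\alpha=\max_{cl\in\mathcal C}|F(cl)|/r,$ where $r$ is the largest number of
facilities open in a feasible integer solution.
\end{definition}

If $\mathcal C$ is the set of all feasible integer solutions, then
LP($\mathcal C$) is proper and $\alpha=1.$ The constraint of any one client
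forces the weights to sum to $1,$ so the gap is $1.$ This observation from
\cite{KM13} settles the second assertions of Theorems~\ref{thm:lbfl}
and~\ref{thm:cfl}.

A {\em $(t,L)$-class} contains exactly $t$ facilities and assigns to them
pairwise disjoint sets of $L$ clients each. The next lemma merges the arguments
of \cite[Sections 4.1 and 5.1]{KM13}.

\begin{lemma}\label{lem:classes}
Suppose a feasible integer solution $s$ opens $r$ facilities, each of which,
except possibly one facility $i^*,$ serves exactly $L$ clients. If
LP($\mathcal C$) is proper and $\alpha<1,$ then for some $1\le t\le r-1$ all
$(t,L)$-classes belong to $\mathcal C.$
\end{lemma}

\begin{proof}
Write $s=\sum\lambda_{cl}\,cl$ with positive weights. Then
$\sum\lambda_{cl}|F(cl)|=r.$ The classes that contain $i^*$ have total weight
$1,$ so they contribute at most $r-1$ to this sum. Hence some class $cl_0$ in
the sum avoids $i^*$ and contains $t$ facilities, with $1\le t\le r-1.$

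The functions $y_i,$ $x_{ij}$ and $y_i-x_{ij}$ are nonnegative on all classes,
so any of them that vanishes at $s$ vanishes at $cl_0.$ Thus every facility of
$cl_0$ is open in $s$ and serves the same clients as in $s.$ So $cl_0$ is a
$(t,L)$-class, and permutations produce all the others.
\end{proof}

\section{Proof of Theorem~\ref{thm:lbfl}}\label{sec:lbfl}

We simplify the simplex instance of \cite{KM13} so that a single averaging
step suffices. Let $B=n^2$ and let all opening costs be $0.$ Take $n$ locations
at pairwise distance $1,$ each holding one facility and $B-1$ clients. Since
$(n-1)B\le m<nB,$ we have $r=n-1.$ Every feasible integer solution therefore
leaves a facility closed and pays at least $B-1$ for the clients at its
location. One such solution gives $B$ clients to each of $n-2$ facilities and
the rest to one more facility. By Lemma~\ref{lem:classes}, $\mathcal C$
includes all $(t,B)$-classes for some $1\le t\le n-2.$

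Consider the $(t,B)$-classes in which each facility serves the $B-1$ clients at
its own location and one other client. They exist, because a location outside
the class can supply the $t\le B-1$ extra clients. Each of them costs $t.$
Spread a total weight of $W=m/(tB)$ uniformly over them. This solution is
invariant under the symmetries of the instance, which are transitive on $C$ and
on $F.$ So each client is assigned with weight $WtB/m=1,$ and each facility is
opened with weight $Wt/n=(B-1)/B<1.$ The solution is feasible and costs
$Wt=n(B-1)/B.$ The gap is at least $B/n=n.$ \qed

\section{Proof of Theorem~\ref{thm:cfl}}\label{sec:cfl}

We use the instance and the fractional point of \cite{KM13}. Let $U=n^2$ and
$m=(n-1)U+1.$ All distances are $0,$ facility $n$ costs $1$ and the others cost
$0.$ Every feasible integer solution opens all facilities, so $r=n$ and the
optimum is $1.$ One such solution gives $U$ clients to each facility $i<n.$ By
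Lemma~\ref{lem:classes}, $\mathcal C$ includes all $(t,U)$-classes for some
$1\le t\le n-1.$

Let $W=m/(tU)>1.$ Spread weight $1/U$ uniformly over the $(t,U)$-classes that
contain facility $n,$ and weight $W-1/U$ uniformly over those that do not. By
symmetry each client is assigned with weight $WtU/m=1,$ and each facility $i<n$
is opened with weight $(Wt-1/U)/(n-1)=1.$ The solution is feasible and costs
$1/U.$ The gap is at least $n^2.$ \qed

\section{The LS Hierarchy}\label{sec:ls}

For $z\in\mathbb R^d$ write $\hat z=(1,z),$ with coordinates indexed by
$0,\dots,d.$ For a polytope $P\subseteq[0,1]^d$ let
$\cone(P)=\{\lambda\hat z\mid\lambda\ge0,\ z\in P\}.$

\begin{definition}[\cite{LS91}]
Let $K\subseteq\mathbb R^{d+1}$ be a convex cone. A vector $v$ is in $N(K)$ if
it has a {\em protection matrix,} that is, a symmetric matrix $Y$ with
\[
Ye_0=\diag(Y)=v \qquad\text{and}\qquad Ye_p,\ Y(e_0-e_p)\in K
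\quad\text{for } p=1,\dots,d.
\]
It is in $N_+(K)$ if $Y$ can be chosen positive semidefinite.
\end{definition}

Both $N(K)$ and $N_+(K)$ are convex cones. We write $N^k$ and $N_+^k$ for the
iterates, with $N^0(K)=N^0_+(K)=K.$ A point $z\in P$ {\em survives $k$ rounds}
of LS if $\hat z\in N^k(\cone(P)),$ and similarly for LS$_+.$ Since
$N_+^k(K)\subseteq N^k(K),$ it is enough to treat LS$_+.$ We use the following
standard source of protection matrices.

\begin{lemma}\label{lem:moment}
Let $v=\sum_a w_a\hat z^a,$ where $w_a\ge0$ and $z^a\in\{0,1\}^d.$ Suppose that
for every $p\in\{1,\dots,d\}$ and $b\in\{0,1\},$ the sum of the terms with
$z^a_p=b$ lies in $K.$ Then $v\in N_+(K).$
\end{lemma}

\begin{proof}
The matrix $Y=\sum_a w_a\hat z^a(\hat z^a)^T$ is symmetric and positive
semidefinite. As the $z^a$ are 0-1 vectors, $Ye_0=\diag(Y)=v.$ Finally, $Ye_p$
is the sum of the terms with $z^a_p=1,$ and $Y(e_0-e_p)$ is the sum of those
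with $z^a_p=0.$
\end{proof}

Applying the lemma repeatedly to a single term shows that a 0-1 point of $P$
survives any number of rounds.

\section{Proof of Theorem~\ref{thm:ls}}\label{sec:main}

Let $l=n-1$ and $q=n^3.$ There is one cheap facility $0,$ of opening cost $0,$
and there are $l$ costly facilities $1,\dots,l,$ of opening cost $1.$ The
clients form $l$ disjoint blocks $C_1,\dots,C_l$ of size $q.$ The capacity is
$U=lq-1,$ and all distances are $0.$ The cheap facility cannot serve everyone,
so every feasible integer solution costs at least $1.$

Let $P$ be the polytope \eqref{eq:open}--\eqref{eq:cap} and let $K=\cone(P).$
Define 0-1 vectors $z^0,\dots,z^l$ in the variables $(y,x)$ as follows.
\begin{itemize}
\item $z^0$ opens only facility $0$ and assigns all $U+1$ clients to it.
\item For $i\ge1,$ $z^i$ is obtained from $z^0$ by opening facility $i$ and
moving the block $C_i$ to it.
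\end{itemize}

\begin{observation}\label{obs:three}
With $w=q-1$ the following hold.
\begin{itemize}
\item[(a)] $z^i\in P$ for every $i\ge1.$
\item[(b)] $w\hat z^0+\hat z^i\in K$ for every $i\ge1.$
\item[(c)] In each coordinate, at most one of $z^1,\dots,z^l$ differs from
$z^0.$
\end{itemize}
\end{observation}

\begin{proof}
In $z^i$ the two open facilities serve $U+1-q$ and $q$ clients. Both numbers
are at most $U,$ which gives (a). The only constraint violated by $z^0$ is the
capacity of facility $0,$ where its slack is $-1.$ The slack of $z^i$ in that
constraint is $q-1=w,$ which gives (b). Finally, $z^i$ differs from $z^0$ only
in $y_i$ and in assignment variables of clients in $C_i.$ The blocks are
disjoint, which gives (c).
\end{proof}

For $S\subseteq\{1,\dots,l\}$ put
\[
v_S=w\hat z^0+\sum_{i\in S}\hat z^i .
\]

\begin{theorem}\label{thm:survive}
Let the 0-1 vectors $z^0,\dots,z^l$ and the weight $w\ge0$ satisfy (a)--(c).
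If $|S|>k,$ then $v_S\in N_+^k(K).$
\end{theorem}

\begin{proof}
We use induction on $k.$ For $k=0$ pick $i\in S.$ Then $w\hat z^0+\hat z^i\in K$
by (b), and the other terms of $v_S$ are in $K$ by (a).

Let $k\ge1,$ and split the terms of $v_S$ according to their value in a
coordinate $p.$ By (c), the two partial sums are either $0$ and $v_S,$ or
$\hat z^i$ and $v_{S\setminus\{i\}}$ for some $i\in S.$ All of these lie in
$N_+^{k-1}(K).$ For $\hat z^i$ this holds because $z^i$ is a 0-1 point of $P,$
and for $v_S$ and $v_{S\setminus\{i\}}$ it is the inductive hypothesis. Now
apply Lemma~\ref{lem:moment} to the cone $N_+^{k-1}(K).$
\end{proof}

Taking $S=\{1,\dots,l\},$ we conclude that the point
\[
s=\frac{wz^0+z^1+\dots+z^l}{w+l}
\]
survives $l-1=n-2$ rounds of LS$_+,$ and hence of LS. Its cost is
\[
\frac{l}{w+l}=\frac{n-1}{n^3+n-2}\le\frac1{n^2}.
\]
This proves Theorem~\ref{thm:ls}. \qed

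\section{Discussion}\label{sec:disc}

The remarks below are not needed for the theorems above.

\paragraph{The number of rounds.}
One more round closes the gap on our instance. A vector in $N^k(K)$ splits as
$Ye_p+Y(e_0-e_p),$ where both parts lie in $N^{k-1}(K)$ and variable $p$ is
integral in each after scaling. Splitting on $y_1,\dots,y_l$ in turn writes any
point that survives $l$ rounds as a convex combination of points of $P$ with
integral $y_1,\dots,y_l.$ Each of those costs at least $1.$

\paragraph{The SA hierarchy.}
Level $k$ of SA multiplies each constraint by a product of at most $k$ factors
$z_p$ or $1-z_p$ and linearizes. Give each monomial its average value over
$z^0,\dots,z^l,$ with weights $w,1,\dots,1.$ Up to scaling, a lifted constraint
is then the original constraint evaluated at the sum of those terms of
$v_{\{1,\dots,l\}}$ on which the product equals $1.$ If the $z^0$ term is
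absent, this sum is in $K$ by (a). If it is present, then by (c) the sum is
some $v_S$ with $|S|\ge l-k,$ which is in $K$ when $k<l.$ So $s$ also survives
$n-2$ levels of SA.

\paragraph{The original solution.}
The argument does not depend on our change of instance. The instance of
\cite{KM13} has $n$ cheap and $n$ costly facilities, $U=n^3$ and $m=nU+1.$ The
solution studied there has $y_i=10/n^2$ and $x_{ij}=1/n^3$ for costly $i,$ and
opens the cheap facilities fully, dividing the rest of each client equally
among them. It is shown there to survive $n/10$ rounds of LS but not $n$
rounds. We claim that for $n\ge10$ it survives $n-1$ rounds of LS$_+.$

Let $z^0$ open the cheap facilities and assign $U+1$ clients to the first and
$U$ to each of the others. Put $q^*=m/(10n)$ and let
$q\in\{\lfloor q^*\rfloor,\lceil q^*\rceil\}.$ Choose $n$ disjoint blocks of $q$
clients, each including at least $n^2/10$ clients of the first facility, and
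define the $z^i$ as before. Then (a)--(c) hold with $w=n^2/10-n.$
Theorem~\ref{thm:survive} gives a point that survives $n-1$ rounds, in which
each costly facility has $y_i=10/n^2$ and load $10q/n^2.$ The set of surviving
points is convex and invariant under the symmetries of $P.$ Average over the
values of $q$ so that the mean is $q^*,$ and over all permutations of the
clients and of the cheap facilities. The result is the solution of \cite{KM13}.

\paragraph{Limits of the method.}
In the instance of Section~\ref{sec:main}, the map
$t\mapsto z^0+\sum_i t_i(z^i-z^0)$ embeds the chipped hypercube with $\rho=1/q$
in $P.$ Our weights do not give a Lasserre solution, because
$(1-\sum_{i\ge1}y_i)^2$ vanishes on $z^1,\dots,z^l$ and so isolates the
infeasible vector $z^0.$ We make no claim about that hierarchy.

\begin{thebibliography}{99}

\bibitem{ASS14} H.-C. An, M. Singh and O. Svensson. LP-based algorithms for
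capacitated facility location. In {\em Proc.\ FOCS,} 2014. arXiv:1407.3263.

\bibitem{AT18} Y. H. Au and L. Tun\c{c}el. Elementary polytopes with high
lift-and-project ranks for strong positive semidefinite operators.
{\em Discrete Optimization} 27, 2018. arXiv:1608.07647.

\bibitem{Cheung07} K. K. H. Cheung. Computation of the Lasserre ranks of some
polytopes. {\em Mathematics of Operations Research} 32, 2007.

\bibitem{CD01} W. Cook and S. Dash. On the matrix-cut rank of polyhedra.
{\em Mathematics of Operations Research} 26:19--30, 2001.

\bibitem{HT08} S.-P. Hong and L. Tun\c{c}el. Unification of lower-bound
analyses of the lift-and-project rank of combinatorial optimization polyhedra.
{\em Discrete Applied Mathematics} 156, 2008.

\bibitem{KM13} S. G. Kolliopoulos and Y. Moysoglou. Integrality gaps for
strengthened LP relaxations of Capacitated and Lower-Bounded Facility Location.
arXiv:1305.5998, 2013.

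\bibitem{KM14} S. G. Kolliopoulos and Y. Moysoglou. Sherali-Adams gaps,
flow-cover inequalities and generalized configurations for capacity-constrained
Facility Location. In {\em Proc.\ APPROX,} 2014. arXiv:1312.0722.

\bibitem{KM16} S. G. Kolliopoulos and Y. Moysoglou. Integrality gaps for
strengthened linear relaxations of capacitated facility location.
{\em Mathematical Programming} 158:99--141, 2016.

\bibitem{Laurent03} M. Laurent. A comparison of the Sherali-Adams,
Lov\'asz-Schrijver, and Lasserre relaxations for 0-1 programming.
{\em Mathematics of Operations Research} 28, 2003.

\bibitem{LS91} L. Lov\'asz and A. Schrijver. Cones of matrices and
set-functions and 0-1 optimization. {\em SIAM Journal on Optimization}
1:166--190, 1991.

\bibitem{SA90} H. D. Sherali and W. P. Adams. A hierarchy of relaxations
between the continuous and convex hull representations for zero-one programming
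problems. {\em SIAM Journal on Discrete Mathematics} 3:411--430, 1990.

\end{thebibliography}

\end{document}
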